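\documentclass[reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
}
\numberwithin{equation}{section}

\newcommand{\domleq}{\preceq}
\newcommand{\rowsk}[2]{\mathrm{rows}_{#1}(#2)}
\newcommand{\colsk}[2]{\mathrm{cols}_{#1}(#2)}
\newcommand{\rects}[3]{\mathrm{rects}_{#1,#2}(#3)}
\newcommand{\fsupp}[1]{\mathrm{supp}_F(#1)}
\newcommand{\comp}[1]{\mathrm{comp}(#1)}

\title[Comparing skew Schur functions one strip at a time]
{Comparing skew Schur functions \\ one strip at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McNamara proved that containment between the supports of two skew Schur
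functions in the fundamental quasisymmetric basis forces dominance
inequalities between the row overlap partitions of their shapes.  We give a
short, self-contained proof.  It is a single induction that counts rectangles
and removes one strip of boxes at each step.  The same induction gives a
formula for the number of $k \times \ell$ rectangles in a skew shape in terms
of the descent sets of its standard tableaux.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

How much of a skew shape $A$ can be seen in its skew Schur function $s_A$?
Reiner, Shaw and van Willigenburg \cite{RSvW07} proved that $s_A$ determines
the row overlap partitions $\rowsk{k}{A}$ or, equivalently, the number
$\rects{k}{\ell}{A}$ of $k \times \ell$ rectangles inside $A$ for all $k$ and
$\ell$.  McNamara turned this into a tool for ruling out Schur-positivity of
$s_A - s_B$, first by comparing supports in the Schur basis \cite{McN08}, and
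then by comparing supports in Gessel's fundamental quasisymmetric basis
\cite{McN14}.  The main theorem of \cite{McN14}, which contains the earlier
results just mentioned, is the implication
\begin{equation}\label{equ:main}
\fsupp{A} \supseteq \fsupp{B}
\quad\Longrightarrow\quad
\rowsk{k}{A} \domleq \rowsk{k}{B} \text{ for all } k,
\end{equation}
together with equivalent forms of the conclusion for columns and for
rectangles.

Our purpose is to give a simpler proof of this theorem.  The original proof,
which is the only one we know of, works in dominance order throughout.  We
work with one number $\rects{k}{\ell}{B}$ at a time and prove the following
statement: some standard tableau of shape $B$ has a descent composition that
occurs for no shape with more $k \times \ell$ rectangles than $B$.  Unlike
\eqref{equ:main}, this statement is suited to induction on $k+\ell$.  The base
case says only that tableaux with the same descent composition have the same
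size, and the inductive step is the one line \eqref{equ:chain}.

Section~\ref{sec:prelims} fixes notation.  Section~\ref{sec:prior} recalls the
overlap conditions, proves their equivalence, and explains what we take from
earlier work.  The theorem is proved in Section~\ref{sec:main}.
Section~\ref{sec:formula}, which is not needed for the proof, shows how to
compute $\rects{k}{\ell}{B}$ from $\fsupp{B}$.

\section{Preliminaries}\label{sec:prelims}

\subsection{Partitions and skew shapes}

We pad partitions with zeros when convenient.  For partitions $\rho$ and
$\sigma$, possibly of different sizes, we write $\rho \domleq \sigma$ if
$\rho_1 + \cdots + \rho_j \leq \sigma_1 + \cdots + \sigma_j$ for every $j$.
This is \emph{dominance order}.

Young diagrams are drawn with the longest row at the top.  A \emph{skew shape}
$A = \lambda/\mu$ is the set of boxes of the diagram of $\lambda$ that lie
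outside a smaller diagram $\mu \subseteq \lambda$; it may be empty.  It has
$|A|$ boxes, and its reflection in the main diagonal is its \emph{transpose}
$A^t$.  If one box of $A$ is weakly northwest of another, then $A$ contains
the whole rectangle that they span.

\subsection{Tableaux and $F$-supports}

Let $n = |A|$.  A \emph{standard Young tableau} (SYT) $T$ of shape $A$ numbers
the boxes of $A$ by $1, \ldots, n$ so that rows increase to the right and
columns increase downwards.  An entry $i<n$ is a \emph{descent} if the row of
$i+1$ is below the row of $i$.  The \emph{descent composition} $\comp{T}$ is
the composition of $n$ whose proper partial sums are the descents.  Thus
$\comp{T}$ records exactly the size and the descent set of $T$.

In the basis of fundamental quasisymmetric functions $F_\alpha$, we have
$s_A = \sum_T F_{\comp{T}}$, summed over the SYT of shape $A$; see
\cite{Ges84} or \cite[Theorem~7.19.7]{ec2}.  The \emph{$F$-support} of $A$,
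the set of $\alpha$ for which $F_\alpha$ occurs in $s_A$, is therefore
\[
\fsupp{A} = \{\comp{T} : T \text{ is an SYT of shape } A\}.
\]
This is all that we need to know about $s_A$.  The following standard fact
lets us treat rows and columns alike.

\begin{lemma}\label{lem:transpose}
Transposing an SYT with $n$ boxes replaces its descent set by the complement
in $\{1, \ldots, n-1\}$.
\end{lemma}

\begin{proof}
We must show that $i+1$ is either in a lower row than $i$ or in a column
further right, but not both.  If neither held, then $i+1$ would be weakly
northwest of $i$, and so smaller than $i$.  If both held, then the entry in
the row of $i$ and the column of $i+1$ would lie strictly between $i$ and
$i+1$.
\end{proof}

\section{Prior results}\label{sec:prior}

The quantities to be compared were introduced in \cite{RSvW07}.

\begin{definition}
Let $A$ be a skew shape and let $k, \ell \geq 1$.  For each set of $k$
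consecutive rows of $A$, count the columns that meet all $k$ of them.  These
counts, in weakly decreasing order, form the \emph{row overlap partition}
$\rowsk{k}{A}$.  Put $\colsk{\ell}{A} = \rowsk{\ell}{A^t}$.  Finally,
$\rects{k}{\ell}{A}$ is the number of rectangles, made up of $k$ consecutive
rows and $\ell$ consecutive columns, that are contained in $A$.
\end{definition}

The next result is \cite[Proposition~3.6]{McN08}.  It is an instance of a
classical description of weak majorization (see \cite{MOA11}), and we include
the short proof.

\begin{proposition}\label{pro:equivalent}
For skew shapes $A$ and $B$, the following are equivalent:
\begin{itemize}
\item $\rowsk{k}{A} \domleq \rowsk{k}{B}$ for all $k$;
\item $\colsk{\ell}{A} \domleq \colsk{\ell}{B}$ for all $\ell$;
\item $\rects{k}{\ell}{A} \leq \rects{k}{\ell}{B}$ for all $k, \ell$.
\end{itemize}
\end{proposition}

\begin{proof}
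For a partition $\rho$ and integers $j, t \geq 0$, put
$P_j(\rho) = \rho_1 + \cdots + \rho_j$ and
$Q_t(\rho) = \sum_i \max(\rho_i - t, 0)$.  Then
$P_j(\rho) - jt \leq Q_t(\rho)$, with equality if $t = \rho_{j+1}$ or if $j$
is the number of parts greater than $t$.  Hence
\[
P_j(\rho) = \min_t \,\bigl(Q_t(\rho) + jt\bigr)
\qquad\text{and}\qquad
Q_t(\rho) = \max_j \,\bigl(P_j(\rho) - jt\bigr).
\]
So $\rho \domleq \sigma$ if and only if $Q_t(\rho) \leq Q_t(\sigma)$ for all
$t$.  Now $k$ consecutive rows with $c$ columns in common contain
$\max(c-\ell+1, 0)$ rectangles of size $k \times \ell$.  Therefore
$\rects{k}{\ell}{A} = Q_{\ell-1}(\rowsk{k}{A})$ and, by symmetry,
$\rects{k}{\ell}{A} = Q_{k-1}(\colsk{\ell}{A})$.  The same holds for $B$, and
the result follows.
\end{proof}

The proof of \eqref{equ:main} in \cite{McN14} starts from a sharp upper bound,
in dominance order, on the sorted descent compositions of a shape
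\cite[Proposition~4.5]{McN14}.  It fills $B$ with $\ell-1$ vertical strips
followed by horizontal strips, and applies the bound to part of a tableau of
shape $A$ with the same descents.  It finishes by using that transposition
reverses dominance order, that containment of shapes gives dominance of column
lengths, and a lemma on the overlaps of trimmed shapes.

We keep two ideas from this earlier work.  One is the removal of the first box
of every row or column, which appears in \cite[Section~8]{RSvW07} and is
called trimming in \cite{McN08, McN14}.  The other is McNamara's filling by
strips: when our induction is unwound, it builds essentially his tableau.  He
also notes in \cite[Section~5.1]{McN14} that his argument uses only one
element of $\fsupp{B}$ for each $\ell$.  Our contribution is to take the
existence of such an element as the induction hypothesis, stated for rectangle
counts.  The bound on descent compositions and the dominance arguments that
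follow it are then no longer needed.

\section{Main result}\label{sec:main}

Here is the theorem in its full form.

\begin{theorem}[{\cite[Theorem~4.1]{McN14}}]\label{thm:main}
For skew shapes $A$ and $B$ with $\fsupp{A} \supseteq \fsupp{B}$, the three
equivalent conditions of Proposition~\ref{pro:equivalent} hold.  That is, for
all $k, \ell \geq 1$,
\[
\rowsk{k}{A} \domleq \rowsk{k}{B}, \quad
\colsk{\ell}{A} \domleq \colsk{\ell}{B}, \quad
\rects{k}{\ell}{A} \leq \rects{k}{\ell}{B}.
\]
\end{theorem}

\subsection{Consequences}

Skew Schur functions are Schur-positive and Schur functions are $F$-positive.
So the hypothesis of Theorem~\ref{thm:main} holds if the Schur support of
$s_A$ contains that of $s_B$.  It also holds if $s_A - s_B$ is $F$-positive,
and in particular if $s_A - s_B$ is Schur-positive.  When the $F$-supports are
equal, the theorem applies in both directions and the inequalities become
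equalities.  In this way one recovers \cite[Corollary~8.11]{RSvW07},
\cite[Corollary~3.10]{McN08} and \cite[Corollaries~4.2 and~4.3]{McN14}.

\subsection{The proof}

The statement that we prove by induction is the following.

\begin{proposition}\label{pro:witness}
For every skew shape $B$ and all $k, \ell \geq 1$, there is an SYT $T$ of
shape $B$ with this property: if an SYT $U$ of any skew shape $A$ has
$\comp{U} = \comp{T}$, then $\rects{k}{\ell}{A} \leq \rects{k}{\ell}{B}$.
\end{proposition}

\begin{proof}
We use induction on $k + \ell$.  If $k = \ell = 1$, then any $T$ will do,
since $|A| = |B|$.  Otherwise we may assume that $\ell \geq 2$, because by
Lemma~\ref{lem:transpose} the statements for $(B, k, \ell)$ and
$(B^t, \ell, k)$ are equivalent.

Let $B$ have $m$ nonempty rows.  Write $1, \ldots, m$ in their leftmost boxes,
from top to bottom.  The other boxes form a skew shape $B'$.  Let $T'$ be the
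SYT of shape $B'$ given by the induction hypothesis for $(k, \ell-1)$, and
fill $B'$ with the entries of $T'$ increased by $m$.  This is our SYT $T$.

Suppose that $U$ has shape $A$ and $\comp{U} = \comp{T}$.  Since
$1, \ldots, m-1$ are descents, the entries $1, \ldots, m$ of $U$ lie in
different rows, and so each of them is leftmost in its row.  Delete them and
decrease the other entries by $m$.  This leaves an SYT $U'$, of some skew
shape $A'$, with $\comp{U'} = \comp{T'}$.  Then
\begin{equation}\label{equ:chain}
\rects{k}{\ell}{A} \;\leq\; \rects{k}{\ell-1}{A'}
\;\leq\; \rects{k}{\ell-1}{B'} \;=\; \rects{k}{\ell}{B}.
\end{equation}
Indeed, the middle inequality is the defining property of $T'$.  For the
first inequality, removing the left column of a $k \times \ell$ rectangle in
$A$ leaves no box that is leftmost in its row of $A$, and so maps these
rectangles injectively to $k \times (\ell-1)$ rectangles in $A'$.  For $B$ the
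same map is a bijection, since every box of $B'$ has a box of $B$ immediately
to its left.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $k$ and $\ell$, and take $T$ from Proposition~\ref{pro:witness}.  Since
$\comp{T} \in \fsupp{B} \subseteq \fsupp{A}$, some SYT of shape $A$ has the
same descent composition as $T$.  Hence
$\rects{k}{\ell}{A} \leq \rects{k}{\ell}{B}$.  The other two conditions follow
from Proposition~\ref{pro:equivalent}.
\end{proof}

\begin{example}\label{exa:witness}
Let $B = 443/2$ and $k = \ell = 2$, so that $\rects{2}{2}{B} = 3$.  The first
step of the induction puts $1, 2, 3$ at the left ends of the rows.  The
second step is transposed, and puts $4, 5, 6$ at the tops of the remaining
columns.  The last three boxes can be numbered in any standard way, for
instance
\[
T \;=\;
\begin{matrix}
  &   & 1 & 6 \\
2 & 4 & 5 & 9 \\
3 & 7 & 8 &
\end{matrix}
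\qquad\text{with}\qquad \comp{T} = (1,1,4,3).
\]
So a skew shape whose $F$-support contains $(1,1,4,3)$ has at most three
$2 \times 2$ squares.
\end{example}

\section{Reading rectangles from descents}\label{sec:formula}

By Theorem~\ref{thm:main}, the $F$-support of a shape determines its rectangle
counts.  We finish by making this dependence explicit.

The \emph{descent word} of an SYT $T$ with $n$ boxes is
$w_1 \cdots w_{n-1}$, where $w_i = \mathsf{d}$ if $i$ is a descent and
$w_i = \mathsf{a}$ otherwise.  For a word $u$ in these two letters, let
$p_u(T)$ be the number of entries $e$ of $T$ for which $u$ is a subsequence,
not necessarily consecutive, of $w_1 \cdots w_{e-1}$.  This number depends
only on $u$ and $\comp{T}$.  In Example~\ref{exa:witness}, the descent word is
$\mathsf{ddaaadaa}$ and $p_{\mathsf{ad}}(T) = 3$, the entries counted being
$7$, $8$ and $9$.

\begin{theorem}\label{thm:formula}
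Let $u$ be any word with $k-1$ letters $\mathsf{d}$ and $\ell-1$ letters
$\mathsf{a}$.  Then for every skew shape $B$,
\[
\rects{k}{\ell}{B} = \min_T \, p_u(T),
\]
where $T$ ranges over the SYT of shape $B$.
\end{theorem}

\begin{proof}
Fix $T$ and a $k \times \ell$ rectangle in $B$.  Walk from its top left box to
its bottom right box by reading $u$, stepping down for $\mathsf{d}$ and right
for $\mathsf{a}$.  Let $e_0 < \cdots < e_r$ be the entries visited.  If step
$t$ goes down, then some $i$ with $e_{t-1} \leq i < e_t$ is a descent.  If it
goes right, then some such $i$ is not a descent.  So $u$ is a subsequence of
$w_1 \cdots w_{e_r - 1}$.  Different rectangles give different entries $e_r$,
and therefore $p_u(T) \geq \rects{k}{\ell}{B}$.

We obtain equality for some $T$ by induction on the length of $u$.  If $u$ is
empty, then both sides equal $|B|$.  Otherwise, since transposition exchanges
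the two letters, we may assume that $u = \mathsf{a}u'$.  Define $m$ and $B'$
as in the proof of Proposition~\ref{pro:witness}, and build $T$ as there from
an SYT $T'$ of shape $B'$ with $p_{u'}(T') = \rects{k}{\ell-1}{B'}$.  The
letters $w_1, \ldots, w_{m-1}$ are all $\mathsf{d}$.  So if $p_u(T)$ counts
$e$, then $e > m$ and $u'$ is a subsequence of $w_{m+1} \cdots w_{e-1}$, which
means that $p_{u'}(T')$ counts $e-m$.  Thus
$p_u(T) \leq \rects{k}{\ell-1}{B'} = \rects{k}{\ell}{B}$.
\end{proof}

In these terms, Theorem~\ref{thm:main} says that a minimum cannot increase
when it is taken over a larger set.  McNamara conjectures that the converse of
Theorem~\ref{thm:main} holds for shapes of equal size
\cite[Conjecture~5.1]{McN14}.  By Theorem~\ref{thm:formula}, his conjecture
asserts that these minima suffice to decide containment of $F$-supports.  Our
argument does not settle that question.

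\end{document}
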